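\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def\Z{\mathbb{Z}} \def\E{\mathbb{E}}
\def\ep{\varepsilon} \def\ph{\varphi}
\def\Vmin{V_{\min}}
\def\Ve{V_{\rightarrow}} \def\Vn{V_{\uparrow}}
\def\me{m_{\rightarrow}} \def\mn{m_{\uparrow}}

\begin{document}
\title{How many cars must self-organize?\\
       The exact threshold in the Biham--Middleton--Levine model.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin and Benjamini proved that in the Biham--Middleton--Levine traffic
model on the $N\times N$ torus any $m<N/2$ cars eventually move freely, and
that a gridlock needs $2N$ cars. They asked for which intermediate $m$ the
system can stay below speed one forever. We show that this is possible
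exactly when $3m\ge2N+2$. Beyond this threshold the slowdown becomes
macroscopic: if $m/N\to c\in(2/3,2)$, the smallest average velocity stays
away from both $0$ and $1$. We also prove that at any density all cars of
one type have the same velocity, unless some street is completely full. As
applications we estimate the number of collisions and the velocity for
random initial configurations.
\end{abstract}

\noindent{\bf Keywords}: traffic flow, cellular automaton,
self-organization, phase transition.

\section{Introduction}\label{s:intro}

Two streams of particles that compete for the same space may sort
themselves so that they no longer interfere, or they may block each other
completely. The traffic model of Biham, Middleton and Levine (BML)
\cite{BML} is a standard deterministic example. Simulations show free flow
at low densities, gridlock at high densities, and periodic regimes of
intermediate speed \cite{BML,DS,HBK}. Little of this has been proved.
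Gridlock for random configurations of density close to one was established
in \cite{AHM}. Rigorous results on free flow concern either a single
junction \cite{BGI} or a number of cars proportional to the side of the
lattice \cite{AB,KTY}.

We use the rules of \cite{AB,BGI}. A site of the $N\times N$ torus is empty
(\verb|.|) or holds an east car (\verb|>|) or a north car (\verb|^|). In one
time step first the east cars and then the north cars try to advance by one
site. A line of adjacent cars of one type moves as a whole, unless a car of
the other type stands in front of it. Here is a trajectory of period $6$
with $N=5$ and four cars:
\begin{center}\begin{minipage}{0.68\textwidth}
\begin{verbatim}
.....   ..^..   .....   .....   .....   ...^.
..^>.   ....>   >....   .>...   ..>^.   ..>..
.>...   ..>..   ...>.   ...^>   >.^..   .>^..
.....   ...^.   ...^.   ..^..   .....   .....
...^.   .....   ..^..   .....   .....   .....
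 t=0     t=1     t=2     t=3     t=4     t=5
\end{verbatim}
\end{minipage}\end{center}
Each car is stopped once per period, and its delay makes it stop the next
car. All velocities are therefore equal to $5/6$.

A configuration {\em self-organizes} if from some time on no car is stopped.
Austin and Benjamini \cite{AB} proved that all configurations of $m<N/2$
cars self-organize, and that a configuration in which no car can move exists
if and only if $m\ge2N$. They asked for which $m$ with $N/2\le m<2N$ the
system can remain below speed one forever. Self-organization in the boundary
case $m=N/2$ was obtained in \cite{MZH} (see the account in \cite{KTY}).
For cars confined to one row and one column, Benjamini, Gurel-Gurevich and
Izkovsky \cite{BGI} gave examples with about $2N/3$ cars and velocity about
$1-1/N$. Our first result answers the question for all $N$ and $m$.

\begin{theorem}\label{t:threshold}
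Let $N\ge2$ and $1\le m\le N^2$. All configurations of $m$ cars on the
$N\times N$ torus self-organize if and only if $3m\le2N+1$.
\end{theorem}

The second result describes how slow the traffic can be above the threshold.
Denote by $\Vmin(N,m)$ the smallest average velocity of a configuration of
$m$ cars.

\begin{theorem}\label{t:speed}
If $(2N+2)/3\le m\le2N-2$, then
\[
 \max\Big\{\frac{2N}{m}-2,\ 1-\frac{m}{2N}\Big\}\ \le\ \Vmin(N,m)\ \le\
 \frac{N}{N+d},\qquad d:=\Big\lfloor\frac{3m-2N+2}{4}\Big\rfloor .
\]
\end{theorem}

Thus the worst case has three phases as $m/N\to c$. The velocity $\Vmin$
equals $1$ for $c<2/3$, and by \cite{AB} it equals $0$ for $c>2$. In between
its limit points lie in
\[
 \Big[\max\Big\{\frac2c-2,\ 1-\frac c2\Big\},\ \frac4{3c+2}\Big]
 \subset(0,1),
\]
so near the threshold the loss of speed is of exact order $c-2/3$. For $c<1$
this loss has no counterpart at a single junction, where two equally loaded
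streets always reach velocity $1-O(1/N)$ \cite{BGI}.

The bound $1-m/(2N)$ comes from a statement that holds at every density.
Let $\me$ and $\mn$ be the numbers of east and north cars.

\begin{theorem}\label{t:equal}
Suppose that no row consists of $N$ east cars and no column consists of $N$
north cars. Then all east cars have the same velocity $\Ve$, all north cars
have the same velocity $\Vn$, and
\[
 \Ve\ge1-\mn/N,\qquad \Vn\ge1-\me/N .
\]
\end{theorem}

In particular, $o(N)$ north cars cannot noticeably slow down any number of
east cars satisfying this assumption.

The proof of self-organization refines the method of \cite{AB}, which
follows the empty arcs among the time-corrected diagonals. We record in
addition whose turn it is to move. This doubles the resolution of the
coordinate and makes the count exact. Estimating the basin of a cluster by a
weighted count of particles, and deriving equal velocities from a comparison
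of neighboring particles, are techniques used for one-dimensional flows by
Blank \cite{Bl}. The comparison between different streets
(Lemma~\ref{l:order}) and the slow configurations (Lemma~\ref{l:slow})
appear to be new. We do not determine $\Vmin$ exactly in the intermediate
phase. The question of \cite{AB} whether $N^{1+\alpha}$ random cars
self-organize, and the low density conjecture on $\Z^2$ \cite{AHM}, also
remain open.

Section~\ref{s:model} contains the definitions and introduces the phase of a
car. In Section~\ref{s:clusters} we study clusters of phases, and in
Section~\ref{s:order} we compare neighboring streets. The three theorems are
proved in Section~\ref{s:proofs}. Section~\ref{s:random} applies the results
to random configurations. Section~\ref{s:parallel} treats the original
update rule of \cite{BML}, for which the threshold is different.

\section{The model}\label{s:model}

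A {\em configuration} is a set of $m\ge1$ east and north cars at distinct
sites of $(\Z/N\Z)^2$, $N\ge2$. The {\em street} of an east car is its row,
and that of a north car is its column. A {\em train} is a maximal string of
adjacent cars of one type along their street. Its {\em head} is the car that
has no car of the same type directly in front of it.

Time is divided into {\em half-steps} $s=0,1,2,\dots$, and a {\em step}
consists of the half-steps $2t$ and $2t+1$. At an even half-step every east
train moves by $(1,0)$, unless the site in front of its head holds a north
car. In that case all cars of the train are {\em stopped}. At an odd
half-step the north trains move by $(0,1)$ according to the same rule. A
{\em full street}, that is, a train of $N$ cars, has no head and always
moves.

Trains never split, as noted in \cite{BGI}. Hence the set of heads can only
decrease, and it is eventually constant.

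The {\em velocity} of a car is its limiting number of moves per step. It
exists because every trajectory is eventually periodic. The {\em average
velocity} $V$ is the mean of the $m$ velocities. By eventual periodicity, a
configuration self-organizes if and only if $V=1$.

Lift the path of each car to $\Z^2$. Suppose that just before the half-step
$s$ (we say {\em at time $s$}) a car is at $(x,y)$, and let
$s'\in\{s,s+1\}$ be its next turn to move. Its {\em phase} at time $s$ is
\[
 \ph:=s'-2(x+y).
\]
East cars have even phases and north cars have odd ones. A different lift
changes $\ph$ by a multiple of $2N$. We therefore give each car one {\em
copy} with phase $\ph+2Nj$ for every $j\in\Z$. An integer is {\em occupied}
at time $s$ if it is the phase of at least one copy, and {\em vacant}
otherwise.

\begin{lemma}\label{l:phase}
\begin{itemize}
\item[(a)] During a half-step the phase of a stopped car increases by $2$,
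and all other phases are unchanged.
\item[(b)] Let a copy have phase $\ph$ at time $s$. If it is not a head,
then $\ph-2$ is occupied at time $s$. If it is a head and is stopped at the
half-step $s$, then $\ph-1$ is occupied at time $s$.
\item[(c)] If a copy of phase $\ph$ is stopped at the half-step $s$, then
$\ph-1$ or $\ph$ is occupied at time $s+1$.
\end{itemize}
\end{lemma}

\begin{proof}
At the turn of a car $s'$ increases by $2$, and a move increases $x+y$ by
$1$. This gives (a). A car of the same type directly in front has the same
$s'$, so its phase is $\ph-2$. A car that blocks a head at the half-step $s$
has its own turn at $s+1$, so its phase is $\ph-1$. This gives (b). For (c),
a blocking car keeps its phase $\ph-1$ during the half-step $s$. If the
stopped copy is not a head, the car in front of it is stopped too, and
passes from $\ph-2$ to $\ph$.
\end{proof}

\begin{lemma}\label{l:meet}
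If the phases of two cars differ by $1$ modulo $2N$, then at least one of
these cars will be stopped.
\end{lemma}

\begin{proof}
Suppose that neither is ever stopped, and that the car of phase $\ph$ goes
east while the car of phase $\ph-1$ goes north. The other case is symmetric.
Whenever the east car is about to leave a site $(x,y)$, the coordinates of
the north car add up to $x+y+1$ modulo $N$. Within $N$ steps $x+1$ is the
column of the north car. That car is then at $(x+1,y)$ and stops the east
car.
\end{proof}

\section{Dynamics of clusters and their fronts}\label{s:clusters}

An occupied integer $a$ is a {\em front} if $a-1$, $a-2$ and $a-3$ are
vacant. Let $F_s$ be the set of fronts at time $s$. It is $2N$-periodic. The
basic fact is that a front can disappear but can neither move nor be
created.

\begin{lemma}\label{l:fronts}
$F_{s+1}\subseteq F_s$ for all $s$.
\end{lemma}

\begin{proof}
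Let $a\in F_{s+1}$ and $J:=\{a-3,a-2,a-1\}$. Suppose that at time $s$ some
copy has phase $\ph\in J$. Since $J$ is vacant at time $s+1$, this copy is
stopped. If $\ph=a-3$, its new phase $a-1$ lies in $J$. If $\ph>a-3$, then
both $\ph-1$ and $\ph$ lie in $J$, and one of them is occupied at time $s+1$
by Lemma~\ref{l:phase}(c). Both cases are impossible, so $J$ is vacant at
time $s$. A copy that has phase $a$ at time $s+1$ therefore did not come
from $a-2$. Hence $a$ is occupied at time $s$.
\end{proof}

By periodicity, $F_s$ coincides with $F_\infty:=\bigcap_sF_s$ for all large
$s$. If $a<a'$ are consecutive elements of $F_\infty$, we call the set of
copies with initial phases in $[a,a')$ a {\em cluster}. Since $a'\le a+2N$,
these copies belong to different cars.

\begin{lemma}\label{l:basin}
If $F_\infty\ne\emptyset$, the configuration self-organizes. More precisely,
the phases of a cluster with front $a$ and $n$ members lie in
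$[a,a+3(n-1)]$ at all times, and each member is stopped at most $3(n-1)/2$
times.
\end{lemma}

\begin{proof}
The three integers preceding an element of $F_\infty$ are never occupied,
and phases change only by $+2$. So no copy ever enters or leaves $[a,a')$.
For large $s$ there is no front in $(a,a')$. Consecutive occupied integers
of $[a,a')$ then differ by at most $3$, and all $n$ phases are at most
$a+3(n-1)$. Phases do not decrease, so this bound also holds at earlier
times. Each stop adds $2$ to a phase.
\end{proof}

When no front is left, the occupied integers have to spread over the whole
period. This limits the number of cars that can be close to one another.

\begin{lemma}\label{l:count}
Suppose that $F_s=\emptyset$. Let $h_s$ be the number of heads stopped at the
half-step $s$, and let $u_s$ be the number of cars of both types that are
not heads at time $s$. Then
\[
 2h_s+u_s\le3m-2N .
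\]
\end{lemma}

\begin{proof}
For an occupied integer $\ph$, let $n(\ph)$ be the number of copies with
this phase, and let $g(\ph)\in\{1,2,3\}$ be the distance to the preceding
occupied integer. Summing over the occupied integers of one period gives
\[
 \sum_\ph\big(3n(\ph)-g(\ph)\big)=3m-2N .
\]
Give weight $2$ to a stopped head, weight $1$ to a car that is not a head,
and weight $0$ to all other cars. Let $w$ be the largest weight among the
copies of phase $\ph$. Lemma~\ref{l:phase}(b) gives $g(\ph)\le3-w$. The
total weight of these copies is therefore at most
$w+3(n(\ph)-1)\le3n(\ph)-g(\ph)$. It remains to sum over $\ph$.
\end{proof}

\section{Order relations and calculation of average velocities}
\label{s:order}

In this section we assume that there are no full streets. We choose a {\em
marker} in every row. If the row contains east cars, its marker is one of
them that remains a head forever. Otherwise the marker is an imaginary east
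car with an arbitrary initial position. It moves at an even half-step unless
the site in front of it holds a north car, and it has no effect on real
cars. In both cases the following holds at every even half-step:
\begin{equation}\label{e:marker}
\parbox{0.8\textwidth}{either the site in front of the marker holds a north
car and the marker stays, or this site is empty and the marker moves.}
\end{equation}
Let $X_y(t)\in\Z$ be any lift of the position of the marker of row $y$ at
time $2t$. The next lemma says that, allowing for a delay of one step, a
marker cannot overtake the marker in the row below it.

\begin{lemma}\label{l:order}
If $X_{y+1}(t+1)\le X_y(t)$, then $X_{y+1}(t+2)\le X_y(t+1)$.
\end{lemma}

\begin{proof}
The conclusion can fail only if $X_{y+1}(t+1)=X_y(t)=:x-1$, the lower marker
stays at the half-step $2t$, and the upper marker moves at the half-step
$2t+2$. By \eqref{e:marker} there is then a north car at $(x,y)$ at time
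$2t$, and hence at time $2t+1$. If this car moves at the half-step $2t+1$,
it arrives at $(x,y+1)$. If it is stopped, then $(x,y+1)$ holds an east car
or another stopped north car. In every case $(x,y+1)$ is not empty at time
$2t+2$. By \eqref{e:marker} the upper marker does not move, a contradiction.
\end{proof}

\begin{lemma}\label{l:common}
All markers and all east cars have the same velocity $\Ve$. For every row
$y$,
\begin{equation}\label{e:fraction}
 1-\Ve\le f_y ,
\end{equation}
where $f_y$ is the limiting fraction of even times at which row $y$ contains
a north car.
\end{lemma}

\begin{proof}
The configuration together with the markers is eventually periodic, so each
marker has a velocity $v_y$. For a given $y$ choose the lifts so that
$X_{y+1}(1)\le X_y(0)$. By Lemma~\ref{l:order}, $X_{y+1}(t+1)\le X_y(t)$ for
all $t$, whence $v_{y+1}\le v_y$. The rows form a cycle, so all $v_y$ are
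equal. East cars in one row keep their cyclic order and thus share the
velocity of its marker. Finally, a marker stays only when its row contains a
north car, which gives \eqref{e:fraction}.
\end{proof}

Exchanging the coordinates and shifting time by one half-step exchanges the
two types of cars. The same statements therefore hold for columns, and they
define $\Vn$.

\begin{lemma}\label{l:band}
Suppose that some $G$ consecutive rows contain no east cars and that every
column contains fewer than $G$ north cars. Then $1-\Ve\le\mn\Vn/N$.
\end{lemma}

\begin{proof}
Both assumptions are preserved by the dynamics. Let $y$ be the lowest of the
$G$ rows. A north car in row $y$ can be stopped only if its train reaches an
east car. Such a train would have at least $G$ cars, which is excluded. So a
north car spends exactly one step in row $y$ on each lap. It makes $\Vn/N$
laps per step on average, and hence $f_y\le\mn\Vn/N$. Now apply
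\eqref{e:fraction}.
\end{proof}

\section{Proof of Theorems~\ref{t:threshold}, \ref{t:speed} and
\ref{t:equal}}\label{s:proofs}

We first construct slow configurations. A staircase of single cars passes a
delay of $d$ steps to the south-west, and two long trains carry it back to
the top of the staircase. The example in the Introduction is the case
$k=d=1$, $e=0$.

\begin{lemma}\label{l:slow}
Let $k,e\ge0$ and $d\ge1$ be integers, and let $N=3k+d+e+1$. There is a
configuration of $2k+2d+e$ cars in which every car has velocity $N/(N+d)$.
\end{lemma}

\begin{proof}
We describe a periodic timetable and then check that it obeys the rules.

{\em Streets and gates.} There are $n:=2k+2$ trains $T_i$, indexed modulo
$n$:
\begin{itemize}
\item $T_0$ is a north train of length $d$ in column $0$;
\item $T_{2j+1}$, $0\le j<k$, is a single east car in row $-j$;
\item $T_{2j}$, $1\le j\le k$, is a single north car in column $-j$;
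\item $T_{2k+1}$ is an east train of length $d+e$ in row $-k$.
\end{itemize}
We call $T_0$ and $T_{2k+1}$ {\em long} and the other trains {\em short}.
Let $\ell_i$ be the length of $T_i$. The streets in use cross exactly at the
sites of the square $Q:=\{-k,\dots,0\}^2$. The {\em gate} of $T_i$ is the
site where its street crosses that of $T_{i-1}$. Thus the gates of
$T_{2j+1}$, of $T_{2j}$ with $j\ge1$, and of $T_0$ are $(-j,-j)$,
$(-j,-j+1)$ and $(0,-k)$ respectively. Two properties follow.
\begin{itemize}
\item[(i)] If $T_i$ is short, the site just before its gate is the gate of
$T_{i+1}$.
\item[(ii)] If $T_i$ is long, its gate is the first site of $Q$ along its
street. When its head stands just before the gate, the whole train is
outside $Q$, because $\ell_i\le d+e\le N-k-1$.
\end{itemize}

{\em The timetable.} The {\em local time} at $(x,y)\in Q$ is $s-2(x+y)$. A
head that is not stopped enters successive sites of $Q$ at equal local
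times. Put
\[
 a_1:=0,\qquad a_{i+1}:=a_i+2\ell_i+1\quad(i\in\Z).
\]
Then $a_i$ is even for east trains and odd for north trains, and
\[
 a_{i+n}-a_i=2(2k+2d+e)+2k+2=2(N+d).
\]
For every $i\in\Z$ we prescribe that the head of $T_i$ enters its gate at
local time $a_i$, and that the train stands still during its $d$ preceding
turns. At all other turns it moves. Each train then makes $N$ moves in $N+d$
steps, so the prescription is consistent and gives the required velocity.

During its passage number $i\in\Z$, the train $T_i$ enters and leaves a site
of $Q$ on its street at the endpoints of the following interval of local
time:
\begin{equation}\label{e:table}
\begin{array}{ll}
 I_i:=[a_i,\ a_{i+1}-1] & \text{at the gate and beyond it},\\[2pt]
 {[a_i-2d,\ a_{i+1}-1]} & \text{at the site just before the gate},\\[2pt]
 {[a_i-2d,\ a_i-2d+2]}  & \text{at earlier sites}.
\end{array}
\end{equation}
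By (ii), the last two lines occur only for short trains.

{\em No two cars share a site.} Consider the site $(-q,-j)\in Q$, which is
used by $T_{2j+1}$ and $T_{2q}$. If $q=0$, the first line of \eqref{e:table}
applies to both trains, and the intervals $I_i$, $i\in\Z$, are pairwise
disjoint.

If $q\ge1$, write $\{2j+1,2q\}=\{i,i'\}$ with $1\le i<i'\le n-1$. The site
is at or beyond the gate of $T_{2j+1}$ when $q\le j$, and at or beyond the
gate of $T_{2q}$ when $q>j$. In both cases $T_{i'}$ occupies it during the
intervals $I_{i'+rn}$, $r\in\Z$. Passage number $i$ occupies it within
$[a_i-2d,a_{i+1}-1]$. This interval ends before $I_{i'}$ begins. It starts
after $I_{i'-n}$ ends, since
\[
 a_{i'-n+1}-1\le a_0-1=a_1-2d-2<a_i-2d .
\]
By periodicity the two trains never meet at this site. In particular, no
prescribed move is blocked.

{\em Every prescribed stop is forced.} The head of $T_i$ has to be blocked
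at the local times $a_i-2d,\dots,a_i-2$ of its gate. If $T_{i-1}$ is short,
by (i) it occupies this gate during $[a_{i-1}-2d,\ a_i-1]$. If $T_{i-1}$ is
long, it occupies the gate during $I_{i-1}=[a_i-1-2\ell_{i-1},\ a_i-1]$,
where $\ell_{i-1}\ge d$. In both cases it arrives before $a_i-2d$ and leaves
after $a_i-2$.

Hence the timetable, started at any even time, is a trajectory of the model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Suppose that a configuration does not self-organize. By
Lemma~\ref{l:basin}, $F_s=\emptyset$ for all large $s$. At one of these
half-steps a head is stopped, so Lemma~\ref{l:count} gives $3m-2N\ge2$.

Conversely, let $3m\ge2N+2$, and assume first that $m\le2N-2$. The numbers
$3m-2N+2\ge4$ and $2N-2-m\ge0$ are congruent modulo $4$. We can therefore
write
\begin{equation}\label{e:param}
 3m-2N+2=4d+e,\qquad 2N-2-m=4k+e,
\end{equation}
with $d\ge1$, $k\ge0$ and $0\le e\le3$. These equations give $m=2k+2d+e$ and
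$N=3k+d+e+1$. Lemma~\ref{l:slow} then provides a configuration of $m$ cars
with $V<1$.

If $m\ge2N-1$, then $m>N$. Fill one row with east cars and let all other
cars be north cars. The latter can never enter that row, so their velocity
is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equal}]
The equality of velocities is part of Lemma~\ref{l:common}. At any time at
most $\mn$ rows contain a north car, so $\sum_yf_y\le\mn$. Summing
\eqref{e:fraction} over the $N$ rows gives $N(1-\Ve)\le\mn$. The argument
for north cars is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:speed}]
The upper bound follows from Lemma~\ref{l:slow} and \eqref{e:param}. For the
lower bounds we may assume that the configuration does not self-organize.
Then for all large $s$ we have $F_s=\emptyset$, and $u_s=u$ is constant. By
Lemma~\ref{l:count}, the number of cars stopped in a late step $t$ is at
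most
\[
 h_{2t}+h_{2t+1}+u=\tfrac12(2h_{2t}+u)+\tfrac12(2h_{2t+1}+u)\le3m-2N .
\]
Therefore $V\ge1-(3m-2N)/m=2N/m-2$.

If there is no full street, Theorem~\ref{t:equal} gives
\[
 mV=\me\Ve+\mn\Vn\ge m-\frac{2\me\mn}{N}\ge m-\frac{m^2}{2N}.
\]
If there is a full street, its $N$ cars always move. Then
$V\ge N/m>1-m/(2N)$, because $N/m+m/(2N)\ge\sqrt2$.
\end{proof}

\section{Random initial configurations}\label{s:random}

Austin and Benjamini also asked how many collisions occur before $m<N/2$
random cars self-organize (on collisions see also \cite{MZH}). We count one
collision each time a car is stopped.

\begin{theorem}\label{t:collisions}
Fix $\ep>0$ and let $2\le m\le(2/3-\ep)N$. Place $m$ cars uniformly at
random at distinct sites, and choose their types independently with equal
probabilities. The expectation of the total number $S$ of collisions is of
exact order $m^2/N$, and
\[
 \E S=\frac{m(m-1)}{2N}+O\Big(\frac{m^3}{N^2}\Big).
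\]
The implied constants depend only on $\ep$.
\end{theorem}

\begin{proof}
Since $3m<2N$, no $F_s$ is empty by Lemma~\ref{l:count}. Thus
Lemma~\ref{l:basin} applies, and the clusters, taken modulo $2N$, partition
the cars. We may assume that $N$ is large. Call two cars {\em adjacent} if
their initial phases differ by $1$ modulo $2N$, and let $A$ be the number of
adjacent pairs. Each residue modulo $2N$ corresponds to $N$ pairs (site,
type). Given one car, exactly $2N-1$ of the $2(N^2-1)$ choices for a second
car make it adjacent to the first. Hence
\[
 \E A=\binom m2\frac{2N-1}{2(N^2-1)}
     =\frac{m(m-1)}{2N}+O\Big(\frac{m^2}{N^2}\Big).
\]

Adjacent cars belong to one cluster, and so do a stopped train and the car
blocking it. A cluster of one car contributes to neither $S$ nor $A$. In a
cluster of two cars a stop requires the phases to differ by $1$. If they do
so initially, a stop occurs by Lemma~\ref{l:meet}, and afterwards they
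differ by $3$. Such a cluster therefore contributes equally to $S$ and $A$.
By Lemma~\ref{l:basin}, a cluster of $n\ge3$ cars contributes at most $2n^2$
to $|S-A|$.

Place the cars one at a time. Given the earlier ones, the next car has its
phase in a specified set of $L$ residues with probability at most
$L/(2(N-1))$. Put $\theta:=3m/(2(N-1))\le1-\ep$. By Lemma~\ref{l:basin}, if
a given car starts at the front of a cluster of size $n$, then $n-1$ other
cars start in the $3n-2$ residues beginning with its phase. This has
probability at most $q_n:=\Pr(Z_n\ge n-1)$, where $Z_n$ is binomial with
mean at most $\theta(n-2/3)$. For $3\le n\le m$ the standard binomial tail
bounds give
\[
 q_n\le(4\theta)^{n-1}\qquad\text{and}\qquad q_n\le C\exp(-cn),
\]
with $C,c>0$ depending only on $\ep$. Using the first bound if
$\theta\le1/8$ and the second otherwise, we obtain
\[
 \E|S-A|\le2m\sum_{n=3}^m n^2q_n=O(m\theta^2).
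\]
This proves the formula, and with it $\E S=O(m^2/N)$.

For the lower bound, consider adjacent pairs whose two residues are shared
by no other car. These pairs are disjoint, and each contains a car that is
stopped, by Lemma~\ref{l:meet}. Their expected number is at least
$(1-1/(N-1))^m\,\E A$, which is of order $m^2/N$.
\end{proof}

Although $2N$ cars can form a gridlock, a random configuration of $cN$ cars
keeps a velocity bounded away from zero for every constant $c$. The estimate
extends to slightly superlinear numbers of cars.

\begin{theorem}\label{t:random}
Let each site independently hold an east car with probability $p/2$ and a
north car with probability $p/2$. Suppose that
$1\le pN\le(2-\ep)\log\log N$ for a fixed $\ep>0$. Then, with probability
tending to one as $N\to\infty$,
\[
 V\ge\frac{2-o(1)}{2+pN}.
\]
\end{theorem}

\begin{proof}
Put $\lambda:=pN/2$ and $G:=\lceil(1+\ep/4)\log N/\log\log N\rceil$. A given
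column contains at least $G$ north cars with probability at most
$\lambda^G/G!\le N^{-1-\ep/4+o(1)}$. A given band of $G$ rows contains no
east car with probability
\[
 (1-p/2)^{NG}=\exp\big(-(1+o(1))\lambda G\big)\ge N^{-1+\ep/4-o(1)},
\]
and there are $\lfloor N/G\rfloor$ disjoint bands, which are independent.
With probability tending to one, the assumptions of Lemma~\ref{l:band}
therefore hold, and so do their counterparts with the two types exchanged.
In particular there is no full street. Adding the two resulting inequalities
gives
\[
 2-\Ve-\Vn\le mV/N .
\]
With probability tending to one, both $\me$ and $\mn$ are
$(1+o(1))pN^2/2$. Then $m/N=(1+o(1))pN$ and
$\Ve+\Vn\le mV/\min\{\me,\mn\}=(2+o(1))V$. The claim follows.
\end{proof}

\noindent{\bf Remark.} It is stated in \cite{AB} that $N\log N$ random cars
of each type avoid gridlock, with no estimate of the velocity. The argument
there uses a column containing no horizontally moving car. This property is
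not preserved by the dynamics, and we do not rely on that statement.

\section{The parallel update rule}\label{s:parallel}

In the original formulation \cite{BML} a car moves only into a site that is
empty before the half-step, so trains may split. A single street can then be
congested on its own. The empty arc argument of \cite{AB} shows that this is
the worst case.

\begin{theorem}\label{t:parallel}
Under the parallel rule, $\Vmin(N,m)=\min\{1,\ N/m-1\}$ for $1\le m\le N$.
\end{theorem}

\begin{proof}
If all cars go east in one row, at most $N-m$ of them move in each step.
This gives the upper bound.

For the lower bound, a stopped copy of phase $\ph$ is blocked by a copy of
phase $\ph-1$ or $\ph-2$. Hence one of $\ph-2,\ph-1,\ph$ is occupied after
the half-step. Redefine a front as an occupied integer $a$ for which
$J:=\{a-4,\dots,a-1\}$ is vacant. A copy stopped at $a-4$ or $a-3$ remains
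in $J$, and a copy stopped at $a-2$ or $a-1$ leaves an integer of $J$
occupied. So Lemma~\ref{l:fronts} still holds, and a permanent front again
implies self-organization.

Suppose now that there is no front at an even time $s$. The diagonal
$x+y\equiv D\pmod N$ corresponds to the phases $s-2D$ and $s+1-2D$. Thus no
two consecutive diagonals are empty. At least $N-m$ diagonals are empty, and
each of them is preceded by a nonempty one. If the nonempty diagonal
contains an east car, this car moves. Otherwise the next diagonal is still
empty at time $s+1$, and a north car moves. So at least $N-m$ cars move in
every late step, and $V\ge N/m-1$.
\end{proof}

\end{document}
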